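\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\av[1]{\langle#1\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A short proof of the lower bound for energy-constrained mixing of one-dimensional initial configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An incompressible flow of bounded kinetic energy needs a positive time to mix a passive scalar on the torus perfectly. For initial data depending on a single coordinate, Gebhard \cite{G} improved the estimate of this time due to Lin, Thiffeault and Doering \cite{LTD}. We give a short and self-contained proof of his theorem, with the same constant and for the same class of distributional solutions. It rests on the intermediate value theorem and two applications of the Cauchy--Schwarz inequality, and needs neither convex hulls nor rearrangements. We also recover his sharpness theorem, with an explicit flow in place of convex integration.
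\end{abstract}

\section{Introduction}

Let $\T=\R/L\mathbb{Z}$ with $L>0$, let $d\geq2$, and fix an energy level $E>0$. We study the system
\begin{equation}\label{eq:system}
\partial_t\rho+\divv(\rho v)=0,\qquad \divv v=0,\qquad \rho(0,\cdot)=\rho_0
\end{equation}
on $(0,T)\times\T^d$ under the constraint
\begin{equation}\label{eq:energy}
\int_{\T^d}\abs{v(t,x)}^2\,dx\leq E\quad\text{for almost every }t\in(0,T).
\end{equation}
Writing $\av{f}$ for the spatial mean of a periodic function $f$, we normalize the initial datum by
\begin{equation}\label{eq:datum}
\av{\rho_0}=0,\qquad\norm{\rho_0}_{L^\infty(\T^d)}=1.
\end{equation}
For $f$ of mean zero put $\norm{f}_{H^{-1}}:=\norm{\nabla\varphi}_{L^2(\T^d)}$, where $\Delta\varphi=f$. A solution is \emph{perfectly mixed at time $T$} if
\begin{equation}\label{eq:mixed}
\norm{\rho(t,\cdot)}_{H^{-1}}\rightarrow0\quad\text{as }t\rightarrow T.
\end{equation}

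\begin{definition}
The optimal mixing time $T_{mix}(\rho_0)$ is the infimum of those $T\in(0,\infty]$ for which \eqref{eq:system}, \eqref{eq:energy} and \eqref{eq:mixed} can be met with $v$ smooth on $[0,T)\times\T^d$.
\end{definition}

\subsection{Lower bounds}

Perfect mixing can occur in finite time \cite{Depauw,Lunasin}, but Lin, Thiffeault and Doering \cite{LTD} showed that always
\begin{equation}\label{eq:LTD}
T_{mix}(\rho_0)\geq E^{-\frac12}\norm{\rho_0}_{H^{-1}}.
\end{equation}
The purpose of this note is a simpler proof of the following improvement, which is the main result of \cite{G}. For $r,\beta\in[0,1]$ set
\begin{gather*}
H_{max}:=\frac{L^{\frac{d+2}{2}}}{\sqrt{48}},\qquad\alpha(r):=\big(1-\sqrt{1-r^2}\big)^{\frac12},\\
S(\beta):=\int_0^\beta\sqrt{1-s^2}\,ds=\frac12\big(\arcsin\beta+\beta\sqrt{1-\beta^2}\big).
\end{gather*}

\begin{theorem}[{\cite[Theorem 1.3]{G}}]\label{thm:main}
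If $\rho_0$ satisfies \eqref{eq:datum} and is a function of one coordinate, then $r_0:=\norm{\rho_0}_{H^{-1}}/H_{max}\leq1$ and
\[
T_{mix}(\rho_0)\geq E^{-\frac12}H_{max}\sqrt2\,S(\alpha(r_0)).
\]
\end{theorem}

\begin{remark}
The substitution $A=s^2(2-s^2)$ gives
\[
\sqrt2\,S(\alpha(r_0))=\int_0^{r_0^2}\frac{dA}{2\big(A-(1-\sqrt{1-A})^2\big)^{1/2}}>r_0,
\]
so this bound is strictly larger than \eqref{eq:LTD}.
\end{remark}

\subsection{Weak setting}

A pair $\rho\in L^\infty((0,T)\times\T^d)$, $v\in L^\infty(0,T;L^2(\T^d;\R^d))$ is a \emph{distributional solution} of \eqref{eq:system} if $v(t,\cdot)$ is weakly divergence-free for almost every $t$ and
\begin{equation}\label{eq:weak}
\int_0^T\av{\rho\,\partial_t\psi+\rho v\cdot\nabla\psi}\,dt+\av{\rho_0\,\psi(0,\cdot)}=0
\end{equation}
for all $\psi\in C_c^\infty([0,T)\times\T^d)$. When \eqref{eq:mixed} is a hypothesis, a null set of times may be ignored.

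\begin{theorem}[{\cite[Theorem 1.5]{G}}]\label{thm:weak}
Take $\rho_0$ and $r_0$ as in Theorem \ref{thm:main}. If a distributional solution of \eqref{eq:system} satisfies \eqref{eq:energy}, \eqref{eq:mixed} and $\abs{\rho}\leq1$ almost everywhere, then
\[
T\geq E^{-\frac12}H_{max}\sqrt2\,S(\alpha(r_0)).
\]
\end{theorem}

\subsection{Sharpness}

Let $\hat\rho_0$ be the $L$-periodic function equal to $1$ on $(-L/2,0)$ and to $-1$ on $(0,L/2)$. The datum $\hat\rho_0(x_1)$ has $r_0=1$, so its lower bound is
\[
\hat T_0:=E^{-\frac12}H_{max}\frac{\sqrt2\,\pi}{4}.
\]

\begin{theorem}[{\cite[Theorem 1.7]{G}}]\label{thm:sharp}
Let $\rho_0(x)=\hat\rho_0(x_1)$ and $\hat T_0<T<\infty$. Then infinitely many distributional solutions of \eqref{eq:system} satisfy \eqref{eq:energy}, \eqref{eq:mixed} and $\abs{\rho}=1$ almost everywhere.
\end{theorem}

\subsection{Outline of the strategy}

We keep the general plan of \cite{G}. Average $\rho$ over $x_2,\ldots,x_d$, let $w$ be the mean-zero primitive of the average, and consider
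\[
A=3\av{w^2},\qquad B=3\av{w^2w_x^2}.
\]
In suitable units the lower bound follows by integration from
\begin{equation}\label{eq:two}
\abs{\dot A}\leq2\sqrt{A-B},\qquad\sqrt B\geq1-\sqrt{1-A}.
\end{equation}
Up to notation these are Lemmas 2.8 and 2.11 of \cite{G}. The simplification lies in their proofs.

In \cite{G} the first inequality comes from the convex hull of a differential inclusion, a change of frame and a mollification in time. Here we subtract a gradient and apply Cauchy--Schwarz, see Sections \ref{sec:averages} and \ref{sec:decay}.

The second inequality takes most of the work in \cite{G}. There the symmetric decreasing rearrangement and the odd rearrangement of \cite{Cabre} lead to two reduced variational problems, which are then solved. We instead cut the circle at two antipodal points where $w$ takes opposite values. On each half $\abs{w}$ closes up to a periodic function with a zero. Testing against a tent function then gives both $A\leq1$ and the bound on $B$, see Section \ref{sec:inequality}.

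Section \ref{sec:sharp} is not needed for the lower bound. In it we write down a stream function that turns $\hat\rho_0(x_1)$ into $\hat\rho_0(Nx_2)$ in time $\hat T_0+O(1/N)$, and repeat this step at smaller and smaller scales.

\subsection{Background and related results}

We know of no proof of the three theorems other than that of \cite{G}. No result of that paper is assumed, but we owe it more than the plan above. The profile in Section \ref{sec:profile} is Gebhard's optimizer. Our tent function is, up to a factor and a shift, the derivative of its square, which enters his convexity argument for the reduced problem \cite[Lemma 2.19]{G}. He also uses the intermediate value theorem, after symmetrizing, to prepare the odd rearrangement. The choice of antipodal points is modelled on the proof of Wirtinger's inequality in \cite[Section 7.7]{HLP}. That gradients do not contribute to the decay rate is already exploited in \cite{LTD}.

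Flows in which two phases slide past each other in thin layers are familiar from relaxations of the Euler equations \cite{Brenier,DR}. Self-similar repetition of a mixing step is a standard device \cite{ACM,Depauw,Lunasin}. So is the reparametrization of time by length; see \cite{EIB} for a recent account in the context of mixing.

\subsection{Further questions}

The velocity fields of Section \ref{sec:sharp} jump across the interface between the two phases. They therefore do not decide whether $T_{mix}(\hat\rho_0)=\hat T_0$, a question about smooth fields raised in \cite{G}.

\section{The lower bound for one-dimensional initial data}

We may assume that $\rho_0=\rho_0(x_1)$ and $T<\infty$. With $\tau:=E^{-1/2}H_{max}$, replace $(\rho,v)$ by
\[
\rho(\tau t,Lx/4),\qquad\frac{4\tau}{L}\,v(\tau t,Lx/4).
\]
This preserves \eqref{eq:system} and $r_0$, divides $T$ by $\tau$, and leads to $L=4$, $E=H_{max}^2=4^d/3$. We use these units in the rest of the paper. In them
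\begin{equation}\label{eq:units}
3\av{\abs{v}^2}\leq1,\qquad\norm{f}_{H^{-1}}^2/H_{max}^2=3\av{\abs{\nabla\Delta^{-1}f}^2},
\end{equation}
and the bound to be proved is $T\geq\sqrt2\,S(\alpha(r_0))$. For functions of one space variable, a subscript $x$ denotes the derivative in that variable.

\subsection{Vertical averages}\label{sec:averages}

Fix a solution as in Theorem \ref{thm:weak}, and let a bar denote the mean over $x_2,\ldots,x_d$. Let $w_0$ be the mean-zero primitive of $\rho_0$ on $\T$, put $m:=\overline{\rho v_1}$, and define
\[
w(t):=w_0-\int_0^t\big(m(s)-\av{m(s)}\big)\,ds,\qquad A(t):=3\av{w(t)^2}.
\]
Since $m\in L^\infty(0,T;L^2(\T))$, this is a Lipschitz curve $w:[0,T]\rightarrow L^2(\T)$ of mean-zero functions. Hence $A$ is Lipschitz on $[0,T]$, and for almost every $t$
\begin{equation}\label{eq:Adot}
\dot A=-6\av{wm}=-6\av{w\rho v_1}.
\end{equation}

\begin{lemma}\label{lem:averages}
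We have $w_x(t)=\bar\rho(t)$ for almost every $t$. Moreover, $A(0)=r_0^2$ and $A(T)=0$.
\end{lemma}

\begin{proof}
Let $\phi$ be a member of the trigonometric basis on $\T$. Testing \eqref{eq:weak} with products $\chi(t)\phi(x_1)$ shows that for almost every $t$
\[
\av{\bar\rho(t)\phi}=\av{\rho_0\phi}+\int_0^t\av{m(s)\phi_x}\,ds=-\av{w(t)\phi_x}.
\]
The basis is countable, so the first claim follows. If $\Delta\varphi=\rho(t)$, then $\overline{\partial_1\varphi}$ is a mean-zero primitive of $\bar\rho(t)$ and thus equals $w(t)$. Jensen's inequality and \eqref{eq:units} give $A(t)\leq\norm{\rho(t)}_{H^{-1}}^2/H_{max}^2$ for almost every $t$, whence $A(T)=0$ by continuity. Finally $\nabla\Delta^{-1}\rho_0=w_0e_1$, so $A(0)=r_0^2$.
\end{proof}

In particular, for almost every $t$ the function $w(t)$ is $1$-Lipschitz, and we can set $B(t):=3\av{w(t)^2w_x(t)^2}$.

\subsection{Estimating the decay rate: Removing a gradient}\label{sec:decay}

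\begin{lemma}\label{lem:decay}
For almost every $t\in(0,T)$ we have $\abs{\dot A}\leq2\sqrt{A-B}$.
\end{lemma}

\begin{proof}
The field $w\bar\rho\,e_1=\nabla(w^2/2)$ is orthogonal to the divergence-free field $v$. Therefore \eqref{eq:Adot}, Cauchy--Schwarz and \eqref{eq:units} yield
\[
\abs{\dot A}=6\abs{\av{w(\rho-\bar\rho)v_1}}\leq2\big(3\av{w^2(\rho-\bar\rho)^2}\big)^{\frac12}.
\]
As $w$ does not depend on $x_2,\ldots,x_d$, it remains to note that
\[
\overline{(\rho-\bar\rho)^2}=\overline{\rho^2}-\bar\rho^2\leq1-w_x^2.\qedhere
\]
\end{proof}

\subsection{Estimating the decay rate: An inequality on the circle}\label{sec:inequality}

\begin{lemma}\label{lem:circle}
Let $w:\R/4\mathbb{Z}\rightarrow\R$ be $1$-Lipschitz with mean zero. Then $A=3\av{w^2}$ and $B=3\av{w^2w_x^2}$ satisfy
\[
A\leq1,\qquad\sqrt B\geq1-\sqrt{1-A}.
\]
\end{lemma}

\begin{proof}
\emph{Cutting the circle:} The continuous function $w(x)+w(x+2)$ has mean zero, so it vanishes at some point $c$. Thus $w$ takes opposite values at the two ends of $I_1=[c,c+2]$, and likewise for $I_2=[c+2,c+4]$. On each $I_j$ the function $\abs{w}$ therefore has a zero and equal boundary values. Extend it from $I_j$ with period $2$ and translate a zero to the origin. The resulting function $f_j$ is $1$-Lipschitz, so $0\leq f_j(x)\leq\abs{x}$. For $x\in[0,1]$ put
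\[
u(x):=\frac14\big(f_1(x)^2+f_1(-x)^2+f_2(x)^2+f_2(-x)^2\big).
\]
Since $[-1,1]$ is a full period of $f_1$ and $f_2$, we obtain
\begin{equation}\label{eq:u}
u(x)\leq x^2,\qquad\int_0^1u\,dx=\frac A3,\qquad\int_0^1u_x^2\,dx\leq\av{(2ww_x)^2}=\frac{4B}{3},
\end{equation}
where the last estimate uses the convexity of the square.

\emph{Testing:} For $a\in(0,1]$ let $g(x):=\min(x,a)-ax$. This is a tent of height $a(1-a)$ with $g(0)=g(1)=0$, so $\int_0^1g^2\,dx=a^2(1-a)^2/3$. By \eqref{eq:u}, integration by parts and Cauchy--Schwarz,
\[
\frac{aA-a^3}{3}\leq a\int_0^1u\,dx-\int_0^au\,dx=\int_0^1u_xg\,dx\leq\frac23\,a(1-a)\sqrt B.
\]
Hence
\[
A\leq a^2+2(1-a)\sqrt B
\]
for $a\in(0,1]$, and by continuity also for $a=0$. The choice $a=1$ gives $A\leq1$. Because $B\leq A$, we may then choose $a=\sqrt B$, which gives $(1-\sqrt B)^2\leq1-A$.
\end{proof}

\subsection{Integration of the differential inequality}

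\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:weak}]
Lemma \ref{lem:circle} applied to $w_0$ shows that $r_0^2=3\av{w_0^2}\leq1$. This involves only the datum. Also $r_0>0$ by \eqref{eq:datum}.

Consider now a solution as in Theorem \ref{thm:weak}. By Lemma \ref{lem:averages}, $A$ has a first zero $t_2\in(0,T]$, and there is a last time $t_1\in[0,t_2)$ with $A(t_1)=r_0^2$. On $(t_1,t_2)$ we have $0<A<1$, so $\beta:=\alpha(\sqrt A)$ is locally Lipschitz there and continuous on $[t_1,t_2]$. It satisfies $A=\beta^2(2-\beta^2)$, while Lemma \ref{lem:circle} says that $B\geq\beta^4$. Lemma \ref{lem:decay} thus becomes
\[
4\beta(1-\beta^2)\abs{\dot\beta}\leq2\sqrt{2\beta^2(1-\beta^2)},\qquad\text{that is,}\qquad\Big|\frac{d}{dt}\sqrt2\,S(\beta)\Big|\leq1
\]
almost everywhere on $(t_1,t_2)$. Since $\beta(t_1)=\alpha(r_0)$ and $\beta(t_2)=0$, we conclude that
\[
T\geq t_2-t_1\geq\sqrt2\,S(\alpha(r_0)).
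\]
This is Theorem \ref{thm:weak}. If $v$ is smooth, then $\rho$ is constant along its trajectories, so $\abs{\rho}\leq1$ and Theorem \ref{thm:main} follows.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We keep the units \eqref{eq:units}, in which $\hat T_0=\sqrt2\,\pi/4$. The basic step is first built on the time interval $(0,1)$, without regard to the energy constraint.

\subsection{Step 1: The averaged profile}\label{sec:profile}

For $t\in(0,1)$ put $\beta:=1-t$, $b:=1-\beta^2$ and $k:=\beta^2/b$. Following \cite[Section 3.1]{G}, define
\[
w(t,x):=\begin{cases}\sqrt{\beta^2-kx^2},&\abs{x}\leq b,\\ 1-\abs{x},&b\leq\abs{x}\leq1,\end{cases}
\qquad w(t,x+2):=-w(t,x),
\]
and set $\sigma:=w_x$, $\mu:=w/\beta$. At $x=b$ both branches have value $\beta^2$ and slope $-1$. Hence $w$ and $\sigma$ are locally Lipschitz on $(0,1)\times\T$, and $\abs{\sigma}\leq1$. The set $\{\abs{\sigma}<1\}$ fills the fraction $b$ of the circle, and on it $(w\sigma)_x=-k$. For almost every $x$ we have $\sigma\rightarrow\hat\rho_0$ as $t\rightarrow0$ and $\sigma\rightarrow0$ as $t\rightarrow1$.

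Using $k+k^2=\beta^2/b^2$ and $dk/d\beta=2\beta/b^2$, we find for $\abs{x}<b$
\[
w^2(1-\sigma^2)=\beta^2\Big(1-\frac{x^2}{b^2}\Big)=-\beta w\,\partial_tw.
\]
So $\partial_tw=-\mu(1-\sigma^2)$, an identity whose two sides vanish on the linear parts of $w$. Consequently
\begin{gather}
\partial_t\sigma+\big(\mu(1-\sigma^2)\big)_x=0,\label{eq:sigma}\\
3\av{\mu^2(1-\sigma^2)}=3\int_0^b\Big(1-\frac{x^2}{b^2}\Big)dx=2b,\qquad\av{\sigma^2}\leq\av{\abs{\sigma}}=\beta.\label{eq:integrals}
\end{gather}

\subsection{Step 2: An explicit solution with this average}

\begin{lemma}\label{lem:step}
Let $N\geq2$ be an integer and $T_N:=\hat T_0+\frac5N(2+\frac\pi2)$. The two equations in \eqref{eq:system} have a distributional solution on $(0,T_N)\times\T^d$ with $\abs{\rho}=1$ and $3\av{\abs{v}^2}\leq1$ almost everywhere, such that in $L^2(\T^d)$
\[
\rho\rightarrow\hat\rho_0(x_1)\text{ as }t\rightarrow0,\qquad\rho\rightarrow\hat\rho_0(Nx_2)\text{ as }t\rightarrow T_N.
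\]
\end{lemma}

\begin{proof}
\emph{Construction:} Let $\Lambda$ be the triangle wave with $\Lambda(y)=-y$ on $[-1,1]$ and $\Lambda(y+2)=-\Lambda(y)$, so that $\sign\Lambda=\hat\rho_0$. Put $\eta(x_2):=\Lambda(Nx_2)$. Regarding $\sigma,\mu$ as functions of $(t,x_1)$, define
\begin{gather*}
\rho:=\sign(\sigma+\eta),\qquad P:=\frac{\eta'}{N^2}\big(\abs{\sigma+\eta}-1-\sigma\eta\big),\\
\Psi:=\mu P,\qquad v:=(\partial_2\Psi,-\partial_1\Psi,0,\ldots,0).
\end{gather*}
The factor $\eta'=\pm N$ jumps only where $\eta=\pm1$, and there the bracket vanishes. Thus $P$ and $\Psi$ are locally Lipschitz on $(0,1)\times\T^d$, and $\divv v=0$. By Step 1 and dominated convergence, $\rho$ tends in $L^2$ to $\hat\rho_0(x_1)$ as $t\rightarrow0$ and to $\hat\rho_0(Nx_2)$ as $t\rightarrow1$.

\emph{The transport equation:} The set where $\sigma+\eta=0$ or $\abs{\eta}=1$ is closed and null. Near any other point $\rho$ is a constant $\pm1$, and
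\begin{equation}\label{eq:local}
P=q\,(\rho-\sigma),\qquad\text{where } q=q(x_2):=\frac{\eta'(\eta-\rho)}{N^2},\quad\abs{q}\leq\frac2N.
\end{equation}
Near such a point we have
\begin{equation}\label{eq:three}
\begin{aligned}
\rho&=\sigma+\partial_2P,\\
\rho v_1&=\mu(1-\sigma^2)-\partial_2(\sigma\Psi),\\
\rho v_2&=\partial_1(\sigma\Psi)-\partial_tP.
\end{aligned}
\end{equation}
Indeed, the first line holds because $q'=1$. It gives $v_1=\mu(\rho-\sigma)$ and hence the second. The third follows from \eqref{eq:sigma}, since
\[
\partial_1\big((\rho+\sigma)\Psi\big)=q\,\partial_1\big(\mu(1-\sigma^2)\big)=-q\,\partial_t\sigma=\partial_tP.
\]
As $P$ and $\sigma\Psi$ are locally Lipschitz, \eqref{eq:three} also holds in the sense of distributions. Apply $\partial_t$, $\partial_1$, $\partial_2$ to the three lines and add. The mixed derivatives cancel, and \eqref{eq:sigma} leaves $\partial_t\rho+\divv(\rho v)=0$.

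\emph{The energy:} The first line of \eqref{eq:three} shows $\bar\rho=\sigma$. Together with $\rho^2=1$ and \eqref{eq:integrals} this gives $3\av{v_1^2}=3\av{\mu^2(1-\sigma^2)}=2b$. On $\{\abs{\sigma}=1\}$ we have $\Psi=0$, so $v_2=0$ almost everywhere. Elsewhere \eqref{eq:local} gives $v_2=-q(\rho\sigma+k)/\beta$. Hence, by \eqref{eq:integrals},
\[
3\av{v_2^2}\leq\frac{24}{N^2\beta^2}\big(\beta+k^2b\big)\leq\frac{25}{N^2}\Big(\frac1\beta+\frac1b\Big).
\]
Altogether
\[
\big(3\av{\abs{v}^2}\big)^{\frac12}\leq\gamma(t):=\sqrt{2(1-\beta^2)}+\frac5N\Big(\frac1{\sqrt\beta}+\frac1{\sqrt{1-\beta^2}}\Big),
\]
and $\int_0^1\gamma\,dt=T_N$. Taking $\int_0^t\gamma$ as the new time variable and $v/\gamma$ as the new velocity proves the lemma.
\end{proof}

\subsection{Step 3: Iteration}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $(\rho,v)$ be given by Lemma \ref{lem:step}. For $j\geq0$ the pair $(\rho,v)(N^jt,N^jx)$ is a solution with the same energy bound. It leads from $\hat\rho_0(N^jx_1)$ to $\hat\rho_0(N^{j+1}x_2)$ in time $N^{-j}T_N$, and the $H^{-1}$-norm of its density is $O(N^{-j})$ throughout.

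For odd $j$ exchange the indices $1$ and $2$ in both $x$ and $v$, and run the stages $j=0,1,2,\ldots$ one after another. The densities match in $L^2$ at each junction, so the boundary terms of consecutive stages cancel in the weak formulation. A test function in \eqref{eq:weak} meets only finitely many stages. We thus obtain a distributional solution with datum $\hat\rho_0(x_1)$ that satisfies \eqref{eq:energy} and $\abs{\rho}=1$, and is perfectly mixed at time
\[
T_N^*:=\frac{N}{N-1}\,T_N.
\]
Since $T_N^*\rightarrow\hat T_0<T$, we have $\theta:=T_N^*/T\leq1$ for all large $N$. Replacing this solution by $(\rho(\theta t,x),\theta v(\theta t,x))$ preserves \eqref{eq:energy} and moves the mixing time to $T$. Different $N$ give different solutions, because during the first stage the least period of $\rho$ in $x_2$ is $4/N$.
\end{proof}

\end{document}
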